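\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\gep}{\varepsilon}

\begin{document}

\title{The Griffiths singularity of the disordered pinning model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quenched free energy of the pinning model, with finite IID charges, has a point of non analyticity inside the localized phase, and we determine the exact growth rate of its Taylor coefficients there. The result holds for every non degenerate integrable charge law whose minimum is an isolated atom, in particular for every binary law. It covers all regularly varying inter-arrival laws with exponent $\alpha>1$, and the family studied by Giacomin and Greenblatt when $\alpha<1$ is close to one. The growth rate does not depend on the strength of the disorder, as the infinite disorder picture of Kafri and Mukamel suggests. The proof tests the zeros of the partition function against a polynomial for which all the dominant environments contribute with the same phase.

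\medskip
\noindent\emph{AMS subject classification (2020 MSC)}: 82B44, 60K37, 30C15, 60K05.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The disordered pinning model}
Let $\tau$ be a recurrent renewal process started at $0$, with inter-arrival law $K(n)=\bP(\tau_1=n)$ and $K(1)>0$. We work in one of two frameworks.
\begin{itemize}
\item[(A)] $K(\cdot)$ is regularly varying of index $-(1+\alpha)$, with $\alpha>1$. Its mean is denoted by $m$.
\item[(B)] $\sum_nK(n)t^n=1-(1-t)^\alpha$ with $\alpha\in(\alpha_0,1)$, where $\alpha_0<1$ is an absolute constant. This is the special family of \cite{GG}.
\end{itemize}
The charges $(\omega_n)$ are IID and integrable, and for some $s>0$
\begin{equation}\label{eq:omega}
\bbP\big(\omega_1\in\{0\}\cup[s,\infty)\big)=1,\qquad p:=\bbP(\omega_1=0)\in(0,1).
\end{equation}
Up to a shift of the parameter $h$ below, every non degenerate law with finite support is of this form. The sites with $\omega_n>0$ are called \emph{defects}. The partition function and the free energy are
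\[
Z_{N,\omega,h}:=\mathbf E\Big[e^{\sum_{n=1}^N(\omega_n+h)\mathbf 1_{n\in\tau}}\mathbf 1_{N\in\tau}\Big],
\qquad F(h):=\lim_N\frac1N\bbE\log Z_{N,\omega,h}.
\]
We write $Z_{N,h}$ for the \emph{pure} model, $\omega\equiv0$. The pure model is critical at $h=0$, with a first order transition in (A) and a continuous one in (B) \cite{G}. By Jensen's inequality $F(0)$ is at least the pure free energy at $\bbE\omega_1>0$. So $h=0$ is in the interior of the localized phase $\{F>0\}$.

\subsection{Griffiths singularities: what is expected and what is known}
The environment contains arbitrarily long blocks without defects, and at $h=0$ these blocks are critical. Following Griffiths' work on dilute ferromagnets \cite{Gr}, Kafri and Mukamel \cite{KM} argued that such blocks destroy analyticity. They considered defects of infinite strength, for which the free energy reduces to a multiple of
\begin{equation}\label{eq:reduced}
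\sum_np^{n}\log Z_{n,h},
\end{equation}
and they predicted that the singularity persists for large finite strength. Giacomin and Greenblatt \cite{GG} proved that \eqref{eq:reduced} is singular at $0$ for the special law with $\alpha=1/2$, and found the sharp asymptotic behavior of its derivatives. They left open the case of the original model.

For the original model $F$ is $C^\infty$ in the localized phase \cite{GT}. If the charges have an exponential moment and $K(\cdot)>0$, it is of Gevrey class $3$ \cite{GZ}; see \cite{GLZ} for correlated charges. These are upper bounds on the derivatives. Whether there is a singularity at the pure critical point, for example for symmetric $\pm1$ charges, is stated as an open problem in \cite[Remark~1.1]{GZ}. That remark also raises the question of how the Gevrey class depends on $\alpha$.

\subsection{The singularity at the pure critical point}
Let $E_{a,b}(x)=\sum_{j\ge0}x^j/\Gamma(aj+b)$ be the Mittag-Leffler function, and let $\zeta_\alpha$ be a zero of $E_{\alpha,\alpha}$ of minimal modulus.

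\begin{theorem}\label{th:main}
Assume \eqref{eq:omega} and either (A) or (B). Then $F$ is real analytic on $(0,\infty)$ and $C^\infty$ on $[0,\infty)$, and it is not analytic at $0$. More precisely, with $F_k:=F^{(k)}(0^+)/k!$,
\begin{align}
\limsup_{k\to\infty}\ \frac{\log k}{k}\,|F_k|^{1/k}&=\frac1{e\,m\,(\alpha-1)\,|\log p|}&&\text{in case (A)},\label{eq:mainA}\\
\limsup_{k\to\infty}\ \Big(\frac{|F_k|}{\Gamma(\alpha k+1)}\Big)^{1/k}&=\frac1{|\zeta_\alpha|\,|\log p|^{\alpha}}&&\text{in case (B)}.\label{eq:mainB}
\end{align}
Both upper limits are attained along a sequence $(k_i)$ with $k_{i+1}/k_i\to1$.
\end{theorem}

No value of $p$ is excluded, and the disorder may be arbitrarily weak. The Taylor series at $0$ has Gevrey order $1+\min(\alpha,1)$, with a logarithmic correction when $\alpha>1$.

Both formulas say that the size of $F_k$ is $\max_np^n|h_n|^{-k}$, up to a factor $e^{o(k)}$, where $h_n$ is the first zero of $Z_{n,\cdot}$. This is the size of the largest term in the expansion of \eqref{eq:reduced} over the zeros. In particular the law of the charges enters only through $p$. Formula \eqref{eq:mainB} has the form found in \cite{GG} for \eqref{eq:reduced} at $\alpha=1/2$. The logarithm in \eqref{eq:mainA} does not appear in \cite{KM}, where the first zeros are placed on the imaginary axis at distance of order $1/n$. They are in fact close to the negative real axis, at distance of order $(\log n)/n$.

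\subsection{Tools, organization of the proof, perspectives}
\subsubsection{The strategy}
The coefficient $F_k$ is essentially an expected power sum of the inverse zeros of $Z_{N,\omega,\cdot}$. With finite defects, the zeros produced by a long block depend on the whole environment around it. The expectation is therefore an oscillatory integral, and accumulation of zeros at $0$ does not by itself exclude cancellations.

In the spirit of Tur\'an's power sum method \cite{T}, we replace the $k$-th power by a polynomial $P$. We show that a typical environment acts on the first zero of a block as a \emph{real} change of its length. The polynomial is built to be almost non negative at such zeros, while all the other zeros give a negligible contribution. This yields a lower bound with no cancellation.

\subsubsection{Organization}
Section~\ref{sec:pure} treats the pure model and Section~\ref{sec:env} the environment around a block. Section~\ref{sec:finite} reduces the problem to a finite volume. The main estimate is in Section~\ref{sec:zeros}, and Section~\ref{sec:proof} concludes.

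\subsubsection{What remains open}
The constant $\alpha_0$ is not explicit, and we do not treat $\alpha=1$ or $\alpha\le\alpha_0$. In particular we do not treat $\alpha=1/2$. There $\Re\zeta_{1/2}>0$ \cite{GG}, so heuristically a thin cloud of defects moves the first zero \emph{towards} the origin at a subexponential cost, and we do not expect the constant in \eqref{eq:mainB} to be correct. We also say nothing about $h<0$, or about charges with a continuous law.

\subsubsection{Notation and conventions}
We set $\beta=|\alpha-1|$, $\nu=\min(\alpha,1)$, $\lambda=|\log p|$, $U(n)=\bP(n\in\tau)$ and $\nabla f(n)=f(n)-f(n-1)$, with $f(-1)=0$. The open disk of center $z$ and radius $t$ is $B_z(t)$. In (A) we fix $\eta$ with $0<6\eta<\min(\beta,1)$, and in (B) we take $\eta=1/7$. Let $\gamma=\eta/20$. In (B) we always assume $\beta<\gamma/30$.

The large parameter is a length $L$ or a degree $k$. In (A), $o(1)$ has its usual meaning. In (B), $o(1)$ is a quantity whose upper limit in modulus, as the large parameter diverges, is bounded by a function of $\alpha$ alone that vanishes as $\alpha\uparrow1$. Accordingly, statements in (B) hold for $\alpha$ close to $1$ and then $L$ or $k$ large. Constants in front of negative powers of the large parameter may depend on $\alpha$. When an ordinary limit is meant we write ``for fixed $\alpha$''.

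\section{Sharp estimates for a pure block}\label{sec:pure}

Given a large integer $L$, the \emph{scale}, we set
\[
\Lambda=\beta\log L\ \text{ in (A)},\qquad \Lambda=\log(1/\beta)\ \text{ and }\ m=1/U(L)\ \text{ in (B)},
\]
and $r=\Lambda/L$. We use the variable $z=-h/m$ and write
\[
g_z(n)=e^{zn}Z_{n,-mz},\qquad G_z=m\,g_z,\qquad u=mU .
\]
There are at most $n$ contacts in $[1,n]$, so
\begin{equation}\label{eq:trivial}
|g_z(n)-U(n)|\le e^{m|z|n}-1 .
\end{equation}

\begin{proposition}\label{th:pure}
(1) Fix $\gep\in(0,1)$. Then $G_z(n)-u(n)=o(1)$, uniformly for $n\le2L$, $|z|\le2r$ and $n\Re z\le(1-\gep)\Lambda$.

(2) If $n=L(1+o(1))$ and $z=r(1+o(1))$, then
\begin{gather*}
G_z(n)=1+\rho_n(z)+O(\Lambda^{-3}),\qquad \nabla G_z(n)=z\rho_n(z)(1+o(1))+o(r),\\
\nabla^2G_z(n)=O(L^{-1-\eta}).
\end{gather*}
Here $\rho_n(z)=e^{nz+\psi_n(z)}$, with $\psi_n$ holomorphic in $B_r(r/3)$ and real on the real axis. In this disk $\psi_n(z)=\psi_L(r)-2\log(z/r)+o(1)$, and $\psi_L(r)=-\Lambda(1+o(1))$.

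(3) For large $n$ there is a zero $h_n=-mz_n$ of $Z_{n,\cdot}$ such that $z_n=r(1+o(1))$ and $n\Im z_n=\pi+o(1)$ when $n=L(1+o(1))$. For fixed $\alpha$,
\begin{equation}\label{eq:hn}
|h_n|\sim m\beta\,\frac{\log n}n\ \text{ in (A)},\qquad |h_n|\sim|\zeta_\alpha|n^{-\alpha}\ \text{ in (B)}.
\end{equation}
Moreover, for fixed $\alpha$ and uniformly in $n\in[L/2,2L]$, the numbers $v_n:=h_L/h_n$ satisfy
\begin{equation}\label{eq:vn}
v_{n+1}-v_n\sim\frac{\nu v_n}{n},\qquad |\arg v_n|+|\arg(v_{n+1}-v_n)|=o(1/\log L).
\end{equation}
\end{proposition}

By Cauchy's estimates, $\psi_n'=O(1/r)$ and $\psi_n''=O(1/r^2)$ in $B_r(r/4)$.

\subsection{The proof in framework (A)}
Let $Q(n)=\bP(\tau_1>n)$ and $w(n)=(1+n)^{-1-2\eta}$. The sequence $\nabla U$ is the convolution inverse of $Q$, and its sum is $1/m$. We use the classical estimate $\nabla U(n)\sim-Q(n)/m^2$, which is \cite[Theorem~1]{CNW} applied to the law $Q/m$ and the function $x\mapsto1/x$. It gives $|\nabla U|\le Cw$.

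The function $g_z$ is the renewal function of the kernel $K(j)e^{z(j-m)}$. Hence $\nabla g_z$ is the convolution inverse of $Q-H$, where $H(n)=\sum_{j\le n}K(j)(e^{z(j-m)}-1)$, and
\begin{equation}\label{eq:series}
\nabla g_z=\sum_{i\ge0}(\nabla U)^{*(i+1)}*H^{*i}.
\end{equation}
Take $|z|\le2r$ and $n\le3L$. Set $x=\max(\Re z,r/4)$, $R=\lceil1/x\rceil$ and
\[
W(n)=x^{-1}K(n+R)e^{xn},\qquad V=x^{2\eta}w+W .
\]
Potter's bounds give $W(j)\le Ce^{-x(n-j)/2}W(n)$ for $j\le n$. Thus $w*W\le CW$ and $\sum_{j\le n}W(j)\le CW(n)/x$. Splitting the sums at $n/2$ gives $w*w\le Cw$ and $W*W\le Cx^{-1}Q(R-1)W\le Cx^{2\eta}W$. Therefore $w*V\le CV$ and $V*V\le Cx^{2\eta}V$.

The law $K$ has mean $m$ and a finite moment of order $1+6\eta$. A second order expansion of the exponential then gives $|H(n)|\le Cxn^{-6\eta}$ for $1\le n\le R$. For $n>R$ we have $|H(n)|\le|H(R)|+CW(n)$. In both ranges $|H|\le CV$. With $q=\nabla U*\nabla U$, \eqref{eq:series} yields
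\begin{equation}\label{eq:first}
|\nabla g_z-\nabla U|\le CV,\qquad |\nabla g_z-\nabla U-q*H|\le Cx^{2\eta}V .
\end{equation}
Summing the first bound, $|g_z(n)-U(n)|\le Cx^{2\eta}+L^{-\beta+o(1)}e^{xn}$. This proves (1).

In the setting of (2) and for $j\le n$, we have $W(j)\le L^{-1+o(1)}$, and $W(j)\le L^{-1-2\eta}$ if $j\le n/2$. Also $|\nabla H(j)|\le L^{-2+o(1)}$ if $j\ge n/4$. Recall that $|q|\le Cw$ and $\sum q=m^{-2}$. Splitting $\sum_iq(i)H(j-i)$ at $i=n/4$, we get $q*H(j)=m^{-2}H(j)+O(L^{-1-\eta})$ for $j\in[n/2,n]$. For these $j$ it follows that
\[
\nabla g_z(j)=m^{-2}\sum_{n/2<i\le j}K(i)e^{zi}+O(L^{-1-\eta}),
\]
which implies the bound on $\nabla^2G_z$. We sum over $j$, starting from $g_z(\lfloor n/2\rfloor)=1/m+O(L^{-\eta})$, and find
\begin{equation}\label{eq:sharpA}
G_z(n)=1+\rho_n+O(L^{-\eta}),\qquad\nabla G_z(n)=z\rho_n\frac{B_n}{A_n}+O(L^{-1-\eta}).
\end{equation}
Here $\rho_n=K(n)e^{nz}A_n/(mz^2)$, and
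\[
A_n=z^2\sum_{0\le i<n/2}(i+1)\frac{K(n-i)}{K(n)}e^{-zi},\qquad B_n=z\sum_{0\le i<n/2}\frac{K(n-i)}{K(n)}e^{-zi}.
\]
By regular variation $A_n$ and $B_n$ tend to $1$ uniformly in $B_r(r/2)$. This proves (2).

Let $y_n$ be the real solution of $\rho_n=1$. Then $G_{y_n+\zeta/n}(n)\to1+e^\zeta$ locally uniformly. Hurwitz's theorem gives a unique zero $z_n=y_n+(i\pi+o(1))/n$, and $z_{n+1}-z_n=o(1/n)$. We linearize the equation $G_z(n)+\nabla G_z(n+1)=0$ at $z_n$, using \eqref{eq:sharpA} and Cauchy's estimates on disks of radius $1/n$. This gives
\[
z_{n+1}-z_n=-\frac{z_n}n\big(\sigma_n(z_n)+O(L^{-\eta})\big),\qquad\sigma_n:=\frac{B_n}{A_n(1+\psi_n'/n)}.
\]
The function $\sigma_n$ tends to $1$ in $B_r(r/4)$ and is real on the real axis. So $\Im\sigma_n(z_n)=o(\Im z_n/r)=o(1/\log n)$. We apply this at the scale $L=n$. Since $\arg z_n=(\pi+o(1))/(\beta\log n)$, (3) follows. \qed

\subsection{The proof in framework (B)}
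Here $U(n)=\Gamma(n+\alpha)/(\Gamma(\alpha)n!)$ is decreasing. The generating function of $e^hZ_{n,h}$ is $1/((1-t)^\alpha-(1-e^{-h}))$. Hence, for $i=0,1,2$,
\[
e^h\nabla^iZ_{n,h}=\sum_{j\ge0}(1-e^{-h})^j\frac{\Gamma(n+\alpha j+\alpha-i)}{n!\,\Gamma(\alpha j+\alpha-i)}.
\]
By Stirling's formula, for fixed $\alpha$ and uniformly for bounded $hn^\alpha$,
\begin{equation}\label{eq:ML}
\nabla^iZ_{n,h}=n^{\alpha-1-i}\big(E_{\alpha,\alpha-i}(hn^\alpha)+O(n^{-\alpha})\big).
\end{equation}

We study $\cE(w):=\Gamma(\alpha)e^wE_{\alpha,\alpha}(-w)$ for $|w|\le6\Lambda$ and $\Re w\le6\Lambda/5$. Hankel's formula reads $E_{\alpha,\alpha}(-w)=\frac1{2\pi i}\int e^y(y^\alpha+w)^{-1}dy$. As contour we take the boundary of the half strip
\[
|\Im y|\le7\Lambda,\qquad\Re y\le1+\max(0,-\Re w).
\]
Outside this half strip $|y+w|\ge1$, and $y^\alpha=y-\beta y\log y+O(\beta^2\Lambda^3)$ if $|y|\le\Lambda^2$. So there is no pole outside, and the contour is admissible. The part $|y|>\Lambda^2$ contributes $O(e^{-\Lambda^2/2})$. Expanding the integrand,
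\begin{equation}\label{eq:E}
\cE(w)=1+\beta I(w)+O(\beta^{1/2}),\qquad I(w):=\frac1{2\pi i}\int\frac{e^{y+w}\,y\log y}{(y+w)^2}\,dy,
\end{equation}
and $|I(w)|\le\Lambda^C(1+|e^w|)$. If $|w-\Lambda|\le\Lambda/2$, we move the vertical side to $\Re y=-\Lambda/4$. The loop around the cut contributes $e^w\int_0^{\Lambda/4}xe^{-x}(w-x)^{-2}dx$, and the rest is $O(e^{-\Lambda/5}|e^w|)$. Thus $I(w)=e^ww^{-2}A(w)$, where $A=1+o(1)$ is holomorphic and real on the real axis.

Now put $w=mzn^\alpha$ and $t=n/L$. For $\sqrt L\le n\le2L$ and $|z|\le2r$, \eqref{eq:ML} gives
\[
G_z(n)=u(n)e^{zn-w}\big(\cE(w)+O(n^{-\alpha})\big),\qquad u(n)\le2t^{\alpha-1},\qquad|zn-w|\le C\beta\Lambda\sqrt t .
\]
In the setting of (1), \eqref{eq:E} and Cauchy's estimate give $|\cE'|\le\beta^{\gep/3}$ on the segment $[0,w]$. Since $\cE(0)=1$, we get $|\cE(w)-1|\le C\Lambda\beta^{\gep/3}\sqrt t$, and (1) follows. For $n<\sqrt L$, (1) follows from \eqref{eq:trivial}.

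In the setting of (2), $u(n)e^{zn-w}=1+O(\beta\Lambda)$. The first claim then holds with $\rho_n(z)=\beta e^{nz}w^{-2}A(w)$. The identity $E_{\alpha,\alpha-1}(x)=(\alpha-1)E_{\alpha,\alpha}(x)+\alpha xE_{\alpha,\alpha}'(x)$ and \eqref{eq:ML} give
\[
n\nabla G_z(n)=u(n)e^{zn-w}\big((nz-\alpha w-\beta)\cE(w)+\alpha w\cE'(w)\big)+O(n^{-\alpha}).
\]
By \eqref{eq:E} this is $nz\rho_n(z)(1+o(1))+o(1)$. Also $\nabla^2G_z(n)=O(L^{-2})$ by \eqref{eq:ML}. This proves (2).

Let $x=\Lambda(1+o(1))$ be the real solution of $\beta I(x)=1$. By Hurwitz's theorem $\cE$ has a simple zero $w_\alpha=x+i\pi+o(1)$. By \eqref{eq:E}, a zero with $|w|\le|w_\alpha|$ satisfies $w=\Lambda(1+o(1))$ and, for some integer $j$,
\[
\Im w=(2j+1)\pi+o(1),\qquad\Re w=x+O((\Im w/\Lambda)^2).
\]
This forces $j\in\{0,-1\}$, so we may take $\zeta_\alpha=-w_\alpha$. Then \eqref{eq:ML} gives a zero $h_n=\zeta_\alpha n^{-\alpha}(1+O(n^{-\alpha}))$. Linearizing $Z_{n,h}+\nabla Z_{n+1,h}=0$ at $h_n$, with the identity above, gives $h_{n+1}-h_n=-(\alpha h_n/n)(1+O(n^{-\alpha}))$. This proves (3). \qed

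\section{On the environment around a block}\label{sec:env}

\subsection{Expansion over the defects}
Let $x_0=0$ and let $x_1<x_2<\dots$ be the defects. Put $a_0=1$ and $a_i=e^{\omega_{x_i}}-1\ge a_*:=e^s-1$. We use the standard expansion $e^{\omega_x\mathbf 1_{x\in\tau}}=1+(e^{\omega_x}-1)\mathbf 1_{x\in\tau}$. It shows that $Y(x):=e^{zx-\omega_x}Z_{x,\omega,-mz}$ satisfies
\begin{equation}\label{eq:Y}
Y(x)=\sum_{i:\,x_i<x}\mu_i\,g_z(x-x_i),\qquad\mu_i:=a_iY(x_i),\qquad Y(0):=1 .
\end{equation}
Since $Y(x)$ does not depend on $\omega_x$, we may treat the endpoint of a system as a defect. Let $\Gamma_j=\sum_{i\le j}\mu_i$. Seen from $x_n$, the environment is described by
\[
\pi_i=\pi_i(z):=\mu_{n-i}/\Gamma_n,\qquad d_i:=x_n-x_{n-i}\qquad(0\le i\le n).
\]

At $z=0$, the numbers $\mathsf p_{ji}=\mu_iU(x_j-x_i)/Y(x_j)$, $i<j$, are the transition probabilities of a \emph{backward chain}. Its trajectory is the set of points selected in the expansion. Let $U_*>0$ be a lower bound for $U$ on the distances involved, and set $\theta=1-a_*U_*^2/(1+a_*U_*)$. Since $\mu_i\ge a_*U_*\Gamma_{i-1}$, we have $\Gamma_{i-1}\le\theta\Gamma_i$. Also, given that the chain jumps to an index not larger than $i$, it lands on $i$ with probability at least $U_*\mu_i/\Gamma_i\ge1-\theta$. We attach one uniform variable to each index. This couples the chains from all starting points, so that
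\begin{equation}\label{eq:couple}
\text{at each defect they pass, the chains coalesce with probability at least }1-\theta .
\end{equation}

\begin{lemma}\label{th:age}
For $x=x_n$ let $D_x=\sum_i\pi_i(0)d_i$. Then $\sup_x\bbE[e^{\lambda D_x};\,x\text{ is a defect}]<\infty$.
\end{lemma}

\begin{proof}
Suppose that the point preceding $x$ is $x-l$, and put $D=D_{x-l}$. Since $U(j)\ge cj^{-1/2}$, Jensen's inequality gives $\mu_n/\Gamma_{n-1}\ge ca_*(D+l)^{-1/2}$. Hence
\[
D_x=(D+l)\Gamma_{n-1}/\Gamma_n\le D+l-c'(\sqrt D+\sqrt l).
\]
Call $f(x)$ the expectation in the statement, with $f(0)=1$. The $l-1$ intermediate sites are empty with probability $p^{-1}e^{-\lambda l}$. Moreover $e^{\lambda D-c'\lambda\sqrt D}\le C_\gep+\gep e^{\lambda D}$ for every $\gep>0$. Summing over $l$, with $\gep$ small, gives $f(x)\le C+\frac12\max_{y<x}f(y)$.
\end{proof}

\subsection{A zero free region}
Let $k$ be large and $J=\lfloor k^\gamma\rfloor$. An open interval with integer endpoints is \emph{sparse} if it contains at most $J$ defects. The next statement is deterministic: it holds for all charges in $\{0\}\cup[s,\infty)$ and uniformly in $n$.

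\begin{proposition}\label{th:stable}
Consider a scale $L\le k^3$. Suppose that the sparse intervals in $[0,x_n]$ have length at most $S'\le2L$, that $|z|S'\le\log^2k$, and that $G_z(j)-u(j)=o(1)$ uniformly for $j\le S'$. Then $Y(x_n)\ne0$, $\Gamma_n\ne0$, and
\begin{gather}
|\pi_0|\ge k^{-\gamma/2},\qquad|\pi_i|\le2\exp(-ik^{-\gamma/2}),\label{eq:tails}\\
\sum_{i\le t}\big|\pi_i-|\pi_i|\big|\le o(1)\sum_{i\le t}|\pi_i|\quad\text{uniformly in }t.\label{eq:phases}
\end{gather}
\end{proposition}

\begin{proof}
If $j-i\le J$, then $x_j-x_i\le S'$. If $j-i>J$, then $x_j-x_i\le2S'(j-i)/J$. In this case \eqref{eq:trivial} and $m\le k^{\gamma/8}$ give
\begin{equation}\label{eq:far}
|g_z(x_j-x_i)|\le\exp\big((j-i)k^{-3\gamma/4}\big).
\end{equation}

\emph{Framework (A).} We can take $U_*=\inf_jU(j)>0$. Choose $\kappa>1$ with $\kappa^2\theta<1$. The numbers $\gep_{ji}=g_z(x_j-x_i)/U(x_j-x_i)-1$ satisfy $|\gep_{ji}|\le\sigma\kappa^{j-i}$, with $\sigma=o(1)$. Let $t_j$ be the ratio of $Y(x_j)$ to its value at $z=0$. By \eqref{eq:Y},
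\[
t_j=\sum_{i<j}\mathsf p_{ji}t_i+e_j,\qquad e_j:=\sum_{i<j}\mathsf p_{ji}\gep_{ji}t_i .
\]
So $t_j=1+\sum_{l=1}^j\mathsf R(j,l)e_l$, where $\mathsf R(j,l)$ is the probability that the chain from $j$ visits $l$. By \eqref{eq:couple}, $|\mathsf R(j,l)-\mathsf R(j-1,l)|\le\theta^{j-1-l}$, and similarly $\mathsf p_{li}\le\theta^{l-1-i}$.

Assume inductively that $|t_{i-1}|\le\kappa|t_i|$ for $i<j$. Then $|e_l|\le C\sigma\kappa^{j-l}|t_{j-1}|$ for $l\le j$. Hence $|t_j-t_{j-1}|\le C'\sigma|t_{j-1}|$, which closes the induction. It follows that $t_n\ne0$ and $t_{n-i}/t_n=e^{O(\sigma i)}$. Since $\pi_i(0)\le\theta^i$ and $\pi_0(0)\ge1-\theta$, we get $\Gamma_n\neq0$ and $\pi_i(z)=\pi_i(0)e^{O(\sigma(i+1))}$. All the claims follow.

\emph{Framework (B).} Let $\Sigma$ be the closed sector $|\arg w|\le\sigma$, with $\sigma=o(1)$ chosen below. We prove by induction that
\begin{equation}\label{eq:cone}
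Y(x_j)/\Gamma_{j-1}\in\tfrac1{4m}+\Sigma .
\end{equation}
Suppose that this holds for $1\le j\le n$. Then $\Gamma_j=(1+w_j)\Gamma_{j-1}$, with $w_j\in\Sigma$ and $\Re w_j\ge a_*/(4m)$. Set $T_i=\Gamma_{n-i}/\Gamma_n$ and $T_{n+1}=0$. From $|1+w|\ge1+|w|\cos\sigma$ we get
\[
|\pi_i|\cos\sigma\le|T_i|-|T_{i+1}|,\qquad|T_i|\le(1+a_*/(4m))^{-i}.
\]
Together with $\pi_0=w_n/(1+w_n)$ for $n\geq1$, this gives \eqref{eq:tails}. It also gives
\[
\Re\sum_{i\le t}\pi_i\ge1-|T_{t+1}|\ge\cos\sigma\sum_{i\le t}|\pi_i|.
\]
Since $|\pi-|\pi||^2=2|\pi|(|\pi|-\Re\pi)$, the Cauchy--Schwarz inequality yields \eqref{eq:phases}.

For the inductive step let $l_i=x_{n+1}-x_{n-i}$ and $\bar U(l)=U(\min(l,2L))\ge1/(2m)$. The maps $w\mapsto\log(1+w)$ and $w\mapsto1-e^{-w}$ send $\Sigma$ into itself, so $1-T_i\in\Sigma$. As $\bar U$ is non increasing,
\[
\sum_i\pi_i\bar U(l_i)=\bar U(l_n)+\sum_{i=1}^n(1-T_i)\big(\bar U(l_{i-1})-\bar U(l_i)\big)\in\tfrac1{2m}+\Sigma .
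\]
Replacing $\bar U$ by $g_z$ turns the left-hand side into $Y(x_{n+1})/\Gamma_n$. By the hypothesis, $\sum|\pi_i|\le2$, \eqref{eq:tails} and \eqref{eq:far}, this changes it by at most $\sigma_0/m$, where $\sigma_0=o(1)$ does not depend on $\sigma$. The choice $\sigma=\sqrt{\sigma_0}$ gives \eqref{eq:cone} for $j=n+1$.
\end{proof}

\section{From the derivatives to the zeros}\label{sec:finite}

From now on $\sum_h$ is the sum over the $N-1$ zeros of $Z_{N,\omega,\cdot}$ with $\Im h\in(-\pi,\pi]$, counted with multiplicity. For real $h_0$ and $|h-h_0|\le1/N$, the ratio $Z_{N,\omega,h}/Z_{N,\omega,h_0}$ is an average of numbers $e^w$ with $|w|\le1$. Its logarithm is therefore holomorphic and uniformly bounded. In particular all the zeros satisfy $|h|\ge1/N$.

\begin{lemma}\label{th:finite}
$F$ is $C^\infty$ on $[0,\infty)$. Let $T_j(N)=\bbE\sum_hh^{-j}$, $N_1=\lceil k^{3/2}\rceil$ and $N_2=k^2$. Then, uniformly for $0\le j\le3k$,
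\begin{equation}\label{eq:finite}
\frac{T_j(N_2)-T_j(N_1)}{N_2-N_1}=-jF_j+O(k^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $b_n(h)=\bbE\log(Z_{n+1,\omega,h}/Z_{n,\omega,h})$. For $h\ge0$ let $\varpi_n$ be the Gibbs probability of $\{1\in\tau\}$ in volume $n$. By stationarity, $b_{n+1}-b_n=\bbE\log(\varpi_{n+1}/\varpi_{n+2})$.

We use the backward chain on all the sites, with weights $e^{h+\omega_x}-1\ge0$. Property \eqref{eq:couple} still holds at the defects, with $U_*\ge cn^{-1/10}$. Given the trajectory of the chain, $\tau$ is a concatenation of pure bridges. So $\varpi_n$ is the expectation of $U(1)U(x-1)/U(x)\in[U_*^2,1]$, where $x$ is the smallest positive point of the trajectory. The coupling gives
\[
|b_{n+1}(h)-b_n(h)|\le U_*^{-2}(p+(1-p)\theta)^n\le C\exp(-cn^{4/5})\qquad(h\ge0).
\]
For $h_0\ge0$, the function $b_{n+1}-b_n$ is bounded in $B_{h_0}(1/(n+2))$, and the last estimate holds on a radius of this disk. By the two constant theorem \cite[Theorem~4.3.7]{R}, it holds with a smaller $c$ in the disk of half the radius. The $j$-th Taylor coefficient at $h_0$ is thus at most $C(2n+4)^j\exp(-cn^{4/5})$.

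Summing over $n$ shows that $F=\lim b_n$ is smooth on $[0,\infty)$. It also shows that the $j$-th coefficient of $b_n$ at $0$ is $F_j+O(1)$ for $n\ge N_1$ and $j\le3k$. Now $Z_{N,\omega,h}$ is a polynomial in $e^h$. For $j\ge2$, the $j$-th coefficient of its logarithm is therefore
\[
-\frac1j\sum_h\sum_{l\in\mathbb Z}(h+2\pi il)^{-j}=-\frac1j\Big(\sum_hh^{-j}+O(N)\Big).
\]
Averaging $b_n$ over $n\in[N_1,N_2)$ gives \eqref{eq:finite}. For $j\le1$ it suffices to use $|h|\ge1/N$.
\end{proof}

\section{On the zeros close to the origin}\label{sec:zeros}

\subsection{The test polynomial}
We fix the scale $L=\lceil\nu k/\lambda\rceil$ and use the variable $v=h_L/h=z_L/z$. Set
\[
\Phi(v)=\Big(\frac{1+v}2\Big)^{2k},\qquad\Upsilon(y)=2\log\frac{1+y^\nu}2-\nu y\quad(y\ge0).
\]
The function $\Upsilon$ has a unique maximum, $\Upsilon(1)=-\nu$. Let $M$ maximize $p^n|\Phi(v_n)|$ over the integers $n\in[L/2,2L]$, and call $\cM$ the maximum. By \eqref{eq:hn} and \eqref{eq:vn}, for fixed $\alpha$,
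\begin{equation}\label{eq:M}
M\sim L,\qquad\cM=e^{-\nu k+o(k)}.
\end{equation}
We introduce a coordinate that measures the effective length of a block, and the logarithmic derivative of $\Phi$ in this coordinate:
\[
\xi(v)=\frac{v-v_M}{v_{M+1}-v_M},\qquad b=\frac{2k(v_{M+1}-v_M)}{1+v_M}.
\]
By \eqref{eq:vn}, $b\to\lambda$ and $\Im b=o(1/\log k)$. Moreover, for $n=L(1+o(1))$,
\begin{equation}\label{eq:xin}
\xi(v_n)=(n-M)(1+o(1)),\qquad\Im\xi(v_n)=o(|n-M|/\log k).
\end{equation}

To localize near $\xi=0$ we use a classical product of Ingham's type \cite{I}. With $\operatorname{sinc}w=(\sin w)/w$ and a small constant $\delta>0$, let
\[
\Xi(\xi)=\prod_{j=1}^k\operatorname{sinc}^2\Big(\frac{\delta\xi}{j\log^2k}\Big),\qquad\Theta_\infty(\xi)=e^{-i\xi\Im b}\,\Xi(\xi).
\]
Note that $\Xi\ge0$ on the real line. Let $\Theta$ be the Taylor polynomial of $\Theta_\infty$ of degree $k'=\lfloor k/\sqrt{\log k}\rfloor$.

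We have $|\operatorname{sinc}w|\le e^{|\Im w|}\min(1,1/|w|)$, so $|\Theta_\infty(\xi)|\le e^{3\delta|\Im\xi|/\log k}$. By Cauchy's estimates, $|\Theta-\Theta_\infty|\le e^{-k'}$ for $|\xi|\le L$, and $|\Theta(\xi)|\le2e^{6\delta|\xi|/\log k}$ everywhere. Each index $j\le\delta|\xi|/(e\log^2k)$ gains a further factor $e^{-2}$ in the product. Hence
\begin{equation}\label{eq:Theta}
|\Theta(\xi)|\le C\exp\Big(\frac{3\delta|\Im\xi|}{\log k}-\frac{\delta|\xi|}{2\log^2k}\Big)\qquad\text{for }|\xi|\le L.
\end{equation}
The test polynomial is
\[
P(v)=\frac{|\Phi(v_M)|}{\Phi(v_M)}\,\Phi(v)\,\Theta(\xi(v)).
\]
Its degree is at most $3k$, and for every $v$
\begin{equation}\label{eq:global}
\max\big(|P(v)|,|v|^k\big)\le\Big(\frac{1+|v|}2\Big)^{2k}\exp\Big(\frac{Ck(1+|v|)}{\log k}\Big).
\end{equation}

\begin{proposition}\label{th:key}
For fixed $\alpha$, large $k$ and $N\in[k^{3/2},k^2]$,
\begin{gather}
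cN\cM\le\Big|\bbE\sum_hP(h_L/h)\Big|\le Ck^{4\gamma}N\cM,\label{eq:key1}\\
\bbE\sum_h|h_L/h|^k\le e^{-\nu k+o(k)}.\label{eq:key2}
\end{gather}
\end{proposition}

The rest of this section is the proof. A class of zeros is \emph{negligible} if its contribution to $\bbE\sum_h|P|$ is at most $\cM$.

\subsection{A first localization}\label{sec:step1}
Let $S$ be the maximal length of a sparse interval in $[0,N]$. A union bound over the endpoints and the positions of the defects gives
\begin{equation}\label{eq:S}
\bbP(S\ge n)\le p^n\exp(k^{2\gamma}).
\end{equation}
The same bound holds for the existence of two disjoint sparse intervals of total length at least $n$.

Fix a small $\gep'>0$. We claim that every zero satisfies
\begin{equation}\label{eq:rough}
|v|\le(1+\gep')(S/L)^\nu+\gep'.
\end{equation}
Suppose that $|v|>\gep'$, and let $L'$ be the largest scale at which $mr\ge|h|$. Then $L'\le k^3$ and $(L'/L)^\nu\ge(1-o(1))|v|$. Propositions~\ref{th:pure}(1) and~\ref{th:stable}, at scale $L'$, force $S>(1-\gep'/2)L'$. This proves \eqref{eq:rough}.

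If $S\le(1+\gep')L$, the same propositions at scale $L$ show that a zero with $|z|\le2r$ has $\Re z\ge(1-3\gep')r$. So, if $\gep'\ll\gep^2$, the zeros with $z\notin B_r(\gep r)$ have $|v|\le1-c\gep^2$.

We now combine \eqref{eq:global}, \eqref{eq:S} and \eqref{eq:rough}. The environments with $S=yL$ contribute at most $\exp(k\Upsilon(y))$, up to an arbitrarily small error in the rate. Hence, for every fixed $\gep>0$, each of the following classes contributes at most $\cM e^{-c_\gep k}$ to both $\bbE\sum|P(v)|$ and $\bbE\sum|v|^k$:
\begin{itemize}
\item all the zeros, if $|S/L-1|>\gep$;
\item all the zeros, if two disjoint sparse intervals have total length at least $5L/4$;
\item the zeros with $z\notin\cD:=B_r(\gep r)$.
\end{itemize}
For the last two classes, one first restricts to $|S/L-1|\le\gep'$ by the estimate for the first class. One then uses, respectively, the probability $e^{-5\nu k/4+o(k)}$ and the bound $|v|\le1-c\gep^2$.

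By a diagonal argument we may take $\gep=o(1)$ and keep these contributions below $\cM$. We let $\gep$ decrease slowly enough that $|M-L|+\sqrt k\le\gep L$ and $B_{z_M}(2/M)\subset\cD$. We discard the three classes.

\subsection{The equation for the remaining zeros}
A \emph{gap} is an interval between consecutive points of the set formed by $0$, $N$ and the defects. Take the longest sparse interval, and then the longest gap $(x,x+\ell)$ that meets its central tenth, choosing the leftmost in case of ties. Then $\ell\ge S/(10(J+1))$.

At least $0.45\,S$ of that sparse interval lies to the right of $x$. So the sparse intervals in $[0,x]$ have length at most $0.81L$, and the same holds in $[x+\ell,N]$. For $z\in B_r(r/10)$, Proposition~\ref{th:stable} applies to $[0,x]$ and to the reflection of $[x+\ell,N]$. It gives $(\pi_i,d_i)$ and $(\pi_j',d_j')$. We decompose the expansion according to the selected points closest to the gap on each side. Up to a non vanishing holomorphic factor, $Z_{N,\omega,-mz}$ equals
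\[
\chi(z)=\sum_{i,j}\pi_i\pi_j'\,G_z(n_{ij}),\qquad n_{ij}=\ell+d_i+d_j'.
\]
By \eqref{eq:tails} and \eqref{eq:far}, the terms with $i+j>J$ contribute $O(k^{-9})$. The other terms have $n_{ij}\le S$.

Let $z\in\cD$ and $\rho=\rho_S(z)$. Set $f_2(n)=1-e^{-r(S-n)}$. Set $f_1(n)=u(n)-u(S)$ in (B) and $f_1=0$ in (A). For $\ell\le n\le S$ we have
\begin{equation}\label{eq:diff}
G_z(n)-G_z(S)=f_1(n)-\big(\rho+o(1+|\rho|)\big)f_2(n).
\end{equation}
Indeed, parts (1) and (2) of Proposition~\ref{th:pure} give $G_z(n)-u(n)=\rho e^{-r(S-n)}+o(1+|\rho|)$. This settles the case $r(S-n)\ge1$, because in (A) $u(n)\to1$ for $n\ge\ell$. If $r(S-n)<1$, we sum the estimate on $\nabla G_z$ and note that $f_1=o(f_2)$.

Both $f_1$ and $f_2$ are non negative and non increasing for $n\le S$. By summation by parts, \eqref{eq:phases} extends to sums weighted by such functions. Applying it in each index, we obtain
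\begin{equation}\label{eq:chi}
\chi(z)=G_z(S)+(1+o(1))X_1-\big(\rho+o(1+|\rho|)\big)X_2+O(k^{-9}),
\end{equation}
where $X_l=\sum_{i+j\le J}|\pi_i\pi_j'|f_l(n_{ij})\ge0$ and $X_2\le1+o(1)$. We write $X=X_1+X_2$.

\subsection{The zeros that do not contribute}\label{sec:step3}
Let $z\in\cD$ be a zero. We use repeatedly that $|\Phi(v_S)|\le\cM p^{-S}$, and that $|\xi(v)|=o(L)$. By \eqref{eq:vn}, $((1+|v_S|)/2)^{2k}\le|\Phi(v_S)|e^{o(k/\Lambda^2)}$. By \eqref{eq:S}, a class of zeros is negligible as soon as $|P(v)|\le\cM p^{-S}\exp(-ck^{3\gamma})$ on it.

\smallskip
\emph{(a) $X$ is not small.} Suppose that $X\ge\gep_1$, for a small fixed $\gep_1>0$. Since $G_z(S)=1+\rho+o(1)$, \eqref{eq:chi} gives $|\rho|\ge1+\gep_1/2$. On the other hand $|\rho_S(z_S)|=1+o(1)$, so $\Re z\ge\Re z_S+c/S$. As $\arg z_S=O(1/\Lambda)$, we get $|v|\le(1-c'/\Lambda)|v_S|$. With \eqref{eq:Theta}, this yields $|P(v)|\le|\Phi(v_S)|e^{-c''k/\Lambda}$. These zeros are negligible.

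By a diagonal argument we are left with $X=o(1)$. Then $\rho=-1+o(1)$, and for some integer $j$
\begin{equation}\label{eq:quant}
z=z_S+\frac{2\pi ij+o(1)}S,\qquad G_z(S)=-(1+o(1))X+O(k^{-9}).
\end{equation}

\emph{(b) $j\ne0$.} Let $\varphi=\arg z=(2j+1)(\pi+o(1))/\Lambda$. By \eqref{eq:quant}, $|\rho|\ge1-O(\Lambda^{-3})$, while $|\rho_S(z_S)|=1+O(\Lambda^{-3})$. Since $\psi_S$ is real on the real axis,
\[
\log|\rho_S(z)|=S\Re z+\psi_S(\Re z)+O(\varphi^2).
\]
Comparing with the same formula at $z_S$ gives $\Re z\ge\Re z_S-C\varphi^2/S$. Therefore
\begin{equation}\label{eq:strings}
|v|\le|v_S|\,\frac{\cos\varphi}{\cos\arg z_S}\,(1+o(\varphi^2))\le|v_S|(1+o(\varphi^2)).
\end{equation}
Moreover $|\arg v|=|\varphi-\arg z_L|\ge(\frac23-o(1))|\varphi|$. It follows that $|\Phi(v)|\le|\Phi(v_S)|e^{-k\varphi^2/10}$. Finally $|\Im\xi(v)|\le CL|\varphi|$ and $|\varphi|\ge3/\Lambda$. So \eqref{eq:Theta} gives $|\Theta|\le Ce^{k\varphi^2/20}$ if $\delta$ is small, which fixes $\delta$. These zeros are negligible.

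\smallskip
\emph{(c) $j=0$.} Here $\partial_zG_z(S)=-S(1+o(1))$ between $z_S$ and $z$. So \eqref{eq:quant} gives
\begin{equation}\label{eq:shift}
z-z_S=(1+o(1))\frac XS+O(k^{-9}),\qquad\xi(v)-\xi(v_S)=-(1+o(1))\frac Xr+O(k^{-6}).
\end{equation}
The logarithmic derivative of $\Phi$ with respect to $\xi$ is $\lambda(1+o(1))$ in this region. With \eqref{eq:xin} and \eqref{eq:Theta}, we find
\begin{equation}\label{eq:casec}
|P(v)|\le C\cM p^{-S}\exp\Big(-\frac{\lambda X}{2r}-\frac{\delta|S-M|}{3\log^2k}\Big).
\end{equation}
By \eqref{eq:tails}, $X\ge k^{-\gamma}f_2(\ell)$. So these zeros are negligible unless
\begin{equation}\label{eq:core}
S-\ell\le k^{4\gamma}\quad\text{and}\quad|S-M|\le k^{4\gamma}.
\end{equation}
Given \eqref{eq:core}, they are also negligible if a sparse interval disjoint from the gap is longer than $k^{5\gamma}$. This follows from \eqref{eq:casec} and the two interval form of \eqref{eq:S}. We call the remaining environments \emph{dominant}.

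\smallskip
We can now prove \eqref{eq:key2}. Every zero in $\cD$ satisfies $|v|\le|v_S|(1+1/k)$. This was shown in case (a). It follows from \eqref{eq:strings} if $j\notin\{0,-1\}$, from \eqref{eq:shift} if $j=0$, and by conjugation if $j=-1$. By \eqref{eq:S} and \eqref{eq:hn}, for fixed $\alpha$ these zeros contribute at most $e^{o(k)}\max_{n\in[L/2,2L]}p^n|v_n|^k=e^{-\nu k+o(k)}$. The other zeros were treated in \S\ref{sec:step1}.

\subsection{The dominant environments}
In a dominant environment $X=o(1)$ for all $z$ near $z_S$. Hence $\chi(z_S+\zeta/S)=1-e^\zeta+o(1)$ for $|\zeta|\le1$. By Hurwitz's theorem there is exactly one zero $z$ of type (c). By \eqref{eq:shift}, \eqref{eq:core} and \eqref{eq:vn}, $|z-z_M|\le Ck^{4\gamma}r/L$.

We first replace the complex weights by real ones. By \eqref{eq:trivial}, Proposition~\ref{th:stable} now applies on both sides of the gap in the whole disk $B_0(k^{-1/2})$, with $S'=k^{5\gamma}$. The $\pi_i$ and $\pi_j'$ are holomorphic and bounded by $2$ there. The Schwarz lemma gives $|\pi_i(z)-\pi_i(0)|\le k^{-2/5}$ in $\cD$, and likewise for $\pi'_j$. Define the real numbers
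\[
\bar d=\sum_{i+j\le J}\pi_i(0)\pi_j'(0)(d_i+d_j')\in[0,k^{4\gamma}],\qquad t=\ell-M+\bar d .
\]
We expand $G_z(n_{ij})$ around $M$, using the bound on $\nabla^2G_z$ and $8\gamma=2\eta/5$:
\[
0=\chi(z)=G_z(M)+t\,\nabla G_z(M)+O(k^{-1-3\eta/5}).
\]
In $B_{z_M}(1/M)$ we have $G_z(M)=O(1)$ and $\nabla G_z(M)=O(r)$, so we can linearize in $z$. Let $z'$ be the value of $-\nabla G_z(M)/\partial_zG_z(M)$ at $z_M$. Its modulus is of order $r/L$, and we get
\[
z-z_M=tz'+O(k^{-2-3\eta/5}).
\]
The same computation for pure blocks gives $z_{M\pm1}-z_M=\pm z'+O(k^{-2-\eta})$. Therefore
\[
\xi(v)=t+O(k^{-\eta/2}),\qquad\xi(v_{M\pm1})=\pm1+O(k^{-\eta}).
\]
Now $\Phi(v)=\Phi(v_M)\exp(b\xi+O(|\xi|^2/k))$. Comparing $M$ with $M\pm1$ in the definition of $\cM$ shows that $\Re b=\lambda+O(k^{-\eta})$. The phase $e^{i\xi\Im b}$ is cancelled by $\Theta$, and we arrive at
\begin{equation}\label{eq:positive}
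p^\ell P(v)=\cM\,e^{\lambda\bar d}\big(\Xi(t)+O(k^{-\eta/2})\big).
\end{equation}

It remains to average. There are at most $CNk^{4\gamma}$ choices for $(x,\ell)$. The interior of the gap is empty with probability $p^{\ell-1}$, independently of the two sides. Also $\bar d\le D+D'$, where $D$ and $D'$ are the variables of Lemma~\ref{th:age} for the two sides, and these are independent. So the expectation of $p^{-\ell}e^{\lambda\bar d}$ over the dominant environments is at most $CNk^{4\gamma}$. This gives the upper bound in \eqref{eq:key1}. It also shows that the error term in \eqref{eq:positive} contributes $O(k^{-\eta/4}N\cM)$.

The main term in \eqref{eq:positive} is non negative, so for the lower bound we may restrict to any event. For $x\in[N/4,N/2]$, the interval $(x,x+M)$ is a gap with probability $(1-p)^2p^{M-1}$. Given this, with probability at least $1/2$ all the other gaps are shorter than $\log^2k$ and $D+D'\le C$. Such environments are dominant and have $\Xi(t)\ge1/2$. The corresponding events are disjoint for different $x$. Their total contribution is at least $cN\cM$, and the proof of Proposition~\ref{th:key} is complete. \qed

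\section{The Griffiths singularity: proof of Theorem~\ref{th:main}}\label{sec:proof}

In this section $\alpha$ is fixed. Smoothness on $[0,\infty)$ is part of Lemma~\ref{th:finite}.

Let $h_0>0$. For the charges $\omega_n+h_0$ every site is a defect, with $s=h_0$. We apply Proposition~\ref{th:stable} with one large $k$, with $S'=J+1$ and with $|z|\le k^{-1/2}$. It shows that $Z_{N,\omega,\cdot}$ has no zero in a disk around $h_0$ that does not depend on $N$ or $\omega$. In this disk the functions $N^{-1}\log(Z_{N,\omega,h}/Z_{N,\omega,h_0})$ have real part bounded above, so they are locally uniformly bounded. By Vitali's theorem $F$ is analytic at $h_0$.

Set $\mathsf a_j=e^{-\nu}/|h_{\lceil\nu j/\lambda\rceil}|$ for large $j$. By \eqref{eq:hn} and Stirling's formula, both \eqref{eq:mainA} and \eqref{eq:mainB} amount to $\limsup_j|F_j|^{1/j}/\mathsf a_j=1$. From \eqref{eq:finite} with $j=k$ and \eqref{eq:key2} we get the upper bound
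\begin{equation}\label{eq:upper}
|F_k|\le\mathsf a_k^k\,e^{o(k)}.
\end{equation}

For the lower bound write $P(v)=\sum_{j\le3k}P_jv^j$. We use \eqref{eq:key1} for $N_1$ and $N_2$. Since $k^{4\gamma}N_1=o(N_2)$, \eqref{eq:finite} and \eqref{eq:M} give
\begin{equation}\label{eq:sum}
\sum_{j\le3k}|P_j|\,\mathsf f_j\ge c\cM=e^{-\nu k+o(k)},\qquad\mathsf f_j:=|h_L|^j\big(j|F_j|+Ck^2\big).
\end{equation}
Put $y=j/k$. Uniformly for $j\le3k$, with $0^0=1$,
\[
|P_j|\le\Big(\frac{1+y^\nu}2\Big)^{2k}y^{-\nu j}e^{o(k)},\qquad\mathsf f_j\le(y/e)^{\nu j}e^{o(k)}.
\]
The first bound is Cauchy's estimate on the circle $|v|=y^\nu$, with \eqref{eq:global}. The second follows from \eqref{eq:upper} and \eqref{eq:hn}; in (A) we use that $(\log k/\log j)^j=e^{o(k)}$ uniformly for $2\le j\le3k$.

The $j$-th term of \eqref{eq:sum} is therefore at most $e^{k\Upsilon(y)+o(k)}$. Choose $j=j(k)$ for which this term is largest. Since $\Upsilon$ attains its maximum $-\nu$ only at $1$, \eqref{eq:sum} forces $j(k)/k\to1$. Then $|P_j|\le e^{o(k)}$, and so $\mathsf f_j\ge e^{-\nu k+o(k)}$. As $\mathsf a_j\to\infty$, this means that
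\[
|F_{j(k)}|^{1/j(k)}\ge(1-o(1))\,\mathsf a_{j(k)}.
\]
This holds for every large $k$. The values of $j(k)$, in increasing order, form the required sequence $(k_i)$. In particular the Taylor series of $F$ at $0$ has radius of convergence zero. \qed

\end{document}
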